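\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[hmargin=3cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\muSupp}{\mu supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\intervO}{]}{[}
\DeclarePairedDelimiterX{\innerp}[2]{\langle}{\rangle}{#1,#2}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cor}{\Bbbk}
\newcommand*{\define}[1]{\textbf{#1}}
\newcommand*{\spa}{\vspace{1.2ex}\noindent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
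\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the microlocal\\ characterization of Lipschitz continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of B.~Jubin says that a continuous map between manifolds is locally Lipschitz exactly when the microsupport of its graph has no nonzero horizontal covector.
We deduce it from the definition of the microsupport by first-year calculus, and obtain the optimal Lipschitz constant at the same time.
The method also gives short proofs of his two bounds on this microsupport and of his criterion for strict differentiability.
\end{abstract}

{\small\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The microsupport of M.~Kashiwara and P.~Schapira~\cite{KS} attaches a cone of covectors to any closed subset of a manifold, however irregular.
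N.~Vichery~\cite{Vic} applied it to epigraphs of functions, and B.~Jubin~\cite{Jub} to graphs of maps.

Let $f \colon M \to N$ be a continuous map between manifolds, with graph $\Gamma_f$.
Following~\cite{Jub}, we consider its \define{Whitney cone} $C_f \subseteq T(M \times N)$, formed by the limits of rescaled chords of~$\Gamma_f$, and its \define{conormal}
\[
\Lambda_f \coloneqq \muSupp(\cor_{\Gamma_f}) \subseteq T^*(M \times N).
\]
Denote their fibers at $(x, f(x))$ by $C_x(f)$ and $\Lambda_x(f)$.
The main theorem of~\cite{Jub} (Theorem~6.8 there) states that $f$ is Lipschitz near~$x$ if and only if $C_x(f)$ has no nonzero vector $(0, v)$, if and only if $\Lambda_x(f)$ has no nonzero covector $(\xi, 0)$.

In~\cite{Jub}, the condition on $\Lambda_x(f)$ is shown to be sufficient by means of a microlocal mean value theorem.
This rests on a chain rule, hence on the microsupport of a convolution of kernels, and also on duality and on a lower bound for microsupports of closed sets.
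Necessity is proved for one horizontal covector by a fixed-point theorem with parameters, and then for the nearby covectors by linear changes of coordinates and invariance of domain.

The proof given here uses none of these tools.
It consists of restricting a test function $\phi$ to the graph and making two observations.
\begin{itemize}
\item
If $f$ is $L$-Lipschitz and $d\phi = (\xi, \eta)$ satisfies $\abs{\xi} > L\abs{\eta}$, then the restriction of~$\phi$ increases strictly in the direction~$\xi$.
It is then a topological coordinate, and detects no cohomology.
\item
A local minimum of the restriction always detects cohomology.
If $f$ violates a Lipschitz estimate, then minimizing the defect of that estimate gives such a minimum, with $\abs{\xi} > L\abs{\eta}$.
\end{itemize}

Section~\ref{sec:background} contains the definitions, and Section~\ref{sec:conormal} the one lemma on cohomology that the theorem requires.

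In Section~\ref{sec:main}, we prove the theorem, in all dimensions and for all coefficient rings allowed in~\cite{Jub}.
The argument gives, in charts, the formula
\[
\Lip_x(f) = \sup \big\{ \abs{\xi} / \abs{\eta} \bigm| (\xi, \eta) \in \Lambda_x(f) \setminus \{0\} \big\}
\]
for the local Lipschitz constant.
This formula is not stated in~\cite{Jub}, although it can be deduced from the bounds proved there.

Section~\ref{sec:bounds} is not needed for the theorem.
In it, we recover the other results announced in the abstract of~\cite{Jub}: the lower and upper bounds on the conormal, with their cases of equality, and the characterization of strict differentiability.

\paragraph{Earlier work}
We know of no proof of the whole theorem other than that of~\cite{Jub}, but several of our ingredients have a history.
The description of the microsupport by sublevel sets, and the role of minima, appear in~\cite[\S3]{Vic}.
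Vichery also proves there the epigraph version of necessity for real-valued functions, using~\cite[Prop.~5.3.8]{KS}.
S.~Guillermou~\cite{Gui} obtains Lipschitz graph selectors from a bound on a microsupport.

The covectors that come from minima generate the $0$-conormal cone of Kashiwara, Monteiro Fernandes and Schapira~\cite{KMS}, which is, up to sign, the limiting normal cone of variational analysis.
For that smaller cone, the analogous theorem and formula are B.~Mordukhovich's criterion (see~\cite{Mor}, \cite[Thm.~9.40]{RW}, and~\cite{NL} for a simplified proof).
Sufficiency could therefore be quoted from these sources.
We prove it directly in Lemma~\ref{lem:suff}, by a comparison with cones that is standard for viscosity solutions (see for instance~\cite{IL}).
The penalization in Lemma~\ref{lem:mean} comes from the same theory~\cite[\S3]{CIL}.
Finally, Lemma~\ref{lem:singular}(3) takes the place of the fixed-point argument by which Jubin describes a sublevel set as a hypograph.

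\section{Background material}
\label{sec:background}

\subsection{Notation and conventions}

Manifolds are smooth and finite-dimensional, and $\cor$ is a nonzero commutative ring of finite global dimension.
References to~\cite{Jub} follow the numbering of the November 2016 preprint.

All our statements are local, and the two cones are invariant under changes of charts.
In the proofs, $f$ is therefore a continuous map from an open set $U \subseteq \R^m$ to $\R^n$.
We use Euclidean norms $\abs{-}$ and identify Euclidean spaces with their duals.
We write $(u, v)$ for vectors and $(\xi, \eta)$ for covectors of $\R^m \times \R^n$.

The \define{local Lipschitz constant} $\Lip_x(f) \in [0, +\infty]$ is the infimum of the $L \geq 0$ such that $f$ is $L$-Lipschitz on some neighborhood of~$x$.
The map $f$ is \define{strictly differentiable} at~$x$, with derivative the linear map~$A$, if $\Lip_x(f - A) = 0$.

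A \define{chord} is a segment from $(p, f(p))$ to $(q, f(q))$ with $p \neq q$.
Its \define{direction} is the unit vector positively proportional to $(q - p, f(q) - f(p))$.
The cone $C_x(f)$ is the set of limits of sequences $c_k (q_k - p_k, f(q_k) - f(p_k))$ with $c_k > 0$ and $p_k, q_k \to x$.
It is closed and symmetric, and its unit vectors are the limits of directions of chords with $p, q \to x$.

\subsection{Microsupport of sheaves}

Let $F$ be a sheaf of $\cor$-modules on a manifold~$X$.
Its \define{microsupport} $\muSupp(F)$ (see~\cite[Def.~5.1.2]{KS}) is the closure in $T^*X$ of the set of covectors $(z, d\phi(z))$, where $\phi$ is a smooth real function defined near~$z$ such that
\begin{equation}\label{eq:SS}
\big( \mathrm{R}\Gamma_{\{\phi \geq \phi(z)\}} F \big)_z \neq 0.
\end{equation}
It is stable under multiplication by positive scalars.
By the long exact sequence of cohomology with supports, \eqref{eq:SS} means that the restriction morphism
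\begin{equation}\label{eq:restriction}
F_z \longrightarrow \varinjlim_{W \ni z} H^*\big( W \cap \{\phi < \phi(z)\}; F \big)
\end{equation}
is not an isomorphism.
Here, $W$ runs over the open neighborhoods of~$z$, and $F_z$ is placed in degree~$0$.
The only other fact we use about sheaves is the homotopy invariance of cohomology with constant coefficients~\cite[\S2.7]{KS}.

\section{Conormals of maps}
\label{sec:conormal}

In this section, we rewrite the definition of $\Lambda_f$ in terms of continuous functions on~$U$.
The following terminology is Vichery's.

\begin{definition}
Let $g$ be a continuous real function defined near $a \in \R^m$.
The point $a$ is \define{singular} for~$g$ if the natural morphism
\begin{equation}\label{eq:singular}
\cor \longrightarrow \varinjlim_{V \ni a} H^*\big( V \cap \{g < g(a)\}; \cor \big)
\end{equation}
is not an isomorphism.
\end{definition}

For a function $\phi$ defined near a point of $\Gamma_f$, set $\phi_f(x) \coloneqq \phi(x, f(x))$.
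The sheaf $\cor_{\Gamma_f}$ is the direct image of $\cor_U$ by the closed embedding $(\id, f)$.
For this sheaf and $z = (a, f(a))$, the morphism~\eqref{eq:restriction} is thus the morphism~\eqref{eq:singular} with $g = \phi_f$.
Points outside the graph contribute nothing, so that
\begin{equation}\label{eq:conormal}
\Lambda_f = \overline{\big\{ d\phi(a, f(a)) \bigm| \text{$\phi$ is smooth near $(a, f(a))$ and $a$ is singular for $\phi_f$} \big\}}.
\end{equation}

\begin{lemma}\label{lem:singular}
Let $g$ be a continuous real function on an open neighborhood $V$ of $a \in \R^m$.
\begin{enumerate}
\item
If $g$ has a local minimum at~$a$, then $a$ is singular.
\item
If $g$ is the first component of a homeomorphism $H$ from $V$ to an open subset of $\R^m$, then $a$ is not singular.
\item
If there is $u \neq 0$ such that $g(p) < g(p + tu)$ whenever $t > 0$ and $p, p + tu \in V$, then $a$ is not singular.
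\end{enumerate}
\end{lemma}

\begin{proof}
(1)
The set $\{g < g(a)\}$ is empty near~$a$, so the target of~\eqref{eq:singular} is zero.

\spa
(2)
The preimages by $H$ of the small open balls centered at $H(a)$ form a basis of neighborhoods of~$a$.
Each meets $\{g < g(a)\}$ in a set homeomorphic to an open half-ball, hence contractible.

\spa
(3)
Take linear coordinates $x = (x_1, x')$ in which $u = (1, 0)$.
The map $H(x) \coloneqq (g(x), x')$ is continuous and injective, so by~(2) it is enough to see that it is open.
Let $[s, t] \times V' \subseteq V$ be a box with $p$ in its interior.
The inequalities $g(s, x') < \tau < g(t, x')$ hold for $(\tau, x') = H(p)$, hence for all $(\tau, x')$ close to $H(p)$.
By the intermediate value theorem, all these points are in the image of the box.
\end{proof}

\section{Characterization of Lipschitz continuity}
\label{sec:main}

We prove one lemma for each direction.
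In both, $f \colon U \to \R^n$ is continuous and $L \in \R_{\geq 0}$.

\begin{lemma}\label{lem:nec}
If $f$ is $L$-Lipschitz, then $\abs{\xi} \leq L \abs{\eta}$ for all covectors $(\xi, \eta)$ of $\Lambda_f$.
\end{lemma}

\begin{proof}
Let $\phi$ be smooth near $(a, f(a))$, and suppose that $d\phi(a, f(a)) = (\xi, \eta)$ with $\abs{\xi} > L\abs{\eta}$.
Since the inequality to be proved is a closed condition, it is enough by~\eqref{eq:conormal} to show that $a$ is not singular for~$\phi_f$.

Set $u \coloneqq \xi / \abs{\xi}$.
One has $\innerp{\partial_x \phi}{u} > L \abs{\partial_y \phi}$ on a convex neighborhood $W$ of $(a, f(a))$.
Let $p$ and $q = p + tu$, with $t > 0$, be so close to~$a$ that their chord lies in~$W$.
The ordinary mean value theorem on this chord gives $z \in W$ with
\begin{align*}
\phi_f(q) - \phi_f(p)
&= t \innerp{\partial_x \phi(z)}{u} + \innerp{\partial_y \phi(z)}{f(q) - f(p)}\\
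&\geq t \big( \innerp{\partial_x \phi(z)}{u} - L \abs{\partial_y \phi(z)} \big) > 0.
\end{align*}
We conclude by Lemma~\ref{lem:singular}(3).
\end{proof}

\begin{lemma}\label{lem:suff}
If $\abs{\xi} \leq L \abs{\eta}$ for all covectors $(\xi, \eta)$ of $\Lambda_f$, then $\Lip_a(f) \leq L$ for all $a \in U$.
\end{lemma}

\begin{proof}
Let $B \subseteq U$ be a closed ball with center~$a$ and radius $2r > 0$, and choose $K$ with $K r^2 > \diam f(B)$.
For $b$ with $\abs{b - a} \leq r$, set
\[
\phi(x, y) \coloneqq L \abs{x - b} + K \abs{x - b}^2 - \abs{y - f(b)}.
\]
Then $\phi_f > 0$ on $\partial B$.
Suppose that $\phi_f$ takes a negative value on~$B$.
Its minimum on $B$ is then attained at an interior point~$c$.
From $\phi_f(c) < 0$ we get $f(c) \neq f(b)$, hence $c \neq b$, so $\phi$ is smooth near $(c, f(c))$.
By Lemma~\ref{lem:singular}(1) and~\eqref{eq:conormal}, the covector $(\xi, \eta) \coloneqq d\phi(c, f(c))$ is in $\Lambda_f$.
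But $\abs{\eta} = 1$ and $\abs{\xi} = L + 2K\abs{c - b} > L$, a contradiction.

Hence $\abs{f(x) - f(b)} \leq (L + K \abs{x - b}) \abs{x - b}$ for all $x$ and $b$ within distance $r$ of~$a$.
For each $\rho \in \intervO{0, r}$, the map $f$ is thus $(L + 2K\rho)$-Lipschitz on the ball with center~$a$ and radius~$\rho$.
\end{proof}

Below, we set $t / 0 \coloneqq +\infty$ for $t > 0$, and $\sup \varnothing \coloneqq 0$.

\begin{theorem}[Jubin]\label{thm:Lip}
For a continuous map $f \colon M \to N$ between manifolds and a point $x \in M$, the following conditions are equivalent:
\begin{enumerate}
\item
$f$ is Lipschitz near~$x$,
\item
$C_x(f) \cap (\{0\} \times T_{f(x)} N) = \{0\}$,
\item
$\Lambda_x(f) \cap (T^*_x M \times \{0\}) = \{0\}$.
\end{enumerate}
Moreover, in any charts at $x$ and $f(x)$, one has in $[0, +\infty]$
\begin{equation}\label{eq:Lip}
\Lip_x(f)
= \sup_{(u, v) \in C_x(f) \setminus \{0\}} \frac{\abs{v}}{\abs{u}}
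= \sup_{(\xi, \eta) \in \Lambda_x(f) \setminus \{0\}} \frac{\abs{\xi}}{\abs{\eta}}.
\end{equation}
\end{theorem}

\begin{proof}
The two ratios are homogeneous of degree~$0$, and are continuous functions from the unit sphere to $[0, +\infty]$.
By compactness, the suprema are finite exactly when (2) and~(3), respectively, hold.
It therefore suffices to prove~\eqref{eq:Lip}.

The number $\Lip_x(f)$ is the upper limit of $\abs{v} / \abs{u}$ over the directions of chords with $p, q \to x$, which gives the first equality.

Call $\lambda$ the second supremum.
Lemma~\ref{lem:nec}, applied to neighborhoods of~$x$, gives $\lambda \leq \Lip_x(f)$.
Conversely, let $L > \lambda$ be finite.
Then $\abs{\xi} \leq L \abs{\eta}$ on $\Lambda_{x'}(f)$ for all $x'$ near~$x$: otherwise, since $\Lambda_f$ is closed, a sequence of unit covectors of ratio $> L$ would accumulate at a unit covector of $\Lambda_x(f)$ of ratio $\geq L$.
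Lemma~\ref{lem:suff} now gives $\Lip_x(f) \leq L$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:suff} only uses covectors that come from minima, and so proves the sufficiency in Mordukhovich's criterion for continuous maps.
Lemma~\ref{lem:nec} is stronger than the necessity in that criterion, since $\Lambda_f$ may contain other covectors.
For $f = \abs{-} \colon \R \to \R$, the covectors coming from minima satisfy $\eta \geq \abs{\xi}$ or $\abs{\eta} = \abs{\xi}$, whereas $(0, -1) \in \Lambda_0(f)$ by Lemma~\ref{lem:fermat} below.
\end{remark}

\section{Bounds on the conormal and strict differentiability}
\label{sec:bounds}

In this section, we reprove Theorems~6.5 and~6.9 and Proposition~6.12 of~\cite{Jub}.
As there, for a subset $A$ of a vector space, we set $A^\top \coloneqq \bigcup_{w \in A \setminus \{0\}} w^\perp$, and we write
\[
C^u_x(f) \coloneqq C_x(f) \cap (\R_{\geq 0} u \times T_{f(x)} N)
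\qquad\text{and}\qquad
\Lambda^\eta_x(f) \coloneqq \Lambda_x(f) \cap (T^*_x M \times \R_{\geq 0} \eta).
\]
If $m = 0$, then $C_x(f) = \{0\}$ and $\Lambda_x(f) = \R^n$, and Theorem~\ref{thm:bounds} and Proposition~\ref{prop:strict} are immediate.
We assume from now on that $m \geq 1$.

\subsection{Mean value theorem}

\begin{lemma}[Fermat lemma]\label{lem:fermat}
If $\phi$ is smooth near $(c, f(c))$ and $\phi_f$ has a local extremum at~$c$, then both covectors $\pm d\phi(c, f(c))$ are in $\Lambda_c(f)$.
\end{lemma}

\begin{proof}
Changing the sign of $\phi$, we may assume that the extremum is a minimum.
Lemma~\ref{lem:singular}(1) gives the sign~$+$.
For the sign~$-$, set $\psi(x, y) \coloneqq -\phi(x, y) - \abs{x - c}^2$.
Then $\psi_f$ has a strict local maximum at~$c$, so $\{\psi_f < \psi_f(c)\}$ meets each small ball $V$ centered at~$c$ in $V \setminus \{c\}$.
The morphism~\eqref{eq:singular} is then $\cor \to H^*(S^{m-1}; \cor)$, which is not surjective.
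\end{proof}

The next statement is~\cite[Thm.~6.4]{Jub}.
We prove it by penalizing the distance to the segment, which avoids the chain rule.

\begin{lemma}[mean value theorem]\label{lem:mean}
Let $a \neq b$ with $[a, b] \subseteq U$, and let $\eta \in \R^n \setminus \{0\}$.
For some $c \in \intervO{a, b}$, the cone $\Lambda^\eta_c(f)$ contains a unit covector orthogonal to $w \coloneqq (b - a, f(b) - f(a))$.
\end{lemma}

\begin{proof}
Choose $\alpha \in \R^m$ with $(\alpha, \eta) \perp w$, and set $h(x) \coloneqq \innerp{\alpha}{x} + \innerp{\eta}{f(x)}$.
Since $h(a) = h(b)$, there is a sign $\sigma = \pm 1$ such that the minimum of $\sigma h$ on $[a, b]$ is attained at some $c \in \intervO{a, b}$.
Let $P$ be the orthogonal projection onto $(b - a)^\perp$, and let $B \subseteq U \setminus \{a, b\}$ be a closed ball centered at~$c$.
For each integer $k \geq 1$, let $c_k$ minimize on~$B$ the function
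\[
\sigma h(x) + \abs{x - c}^2 + k \abs{P(x - c)}^2.
\]
The minimum is at most $\sigma h(c)$.
Hence any accumulation point $c'$ of $(c_k)$ satisfies $P(c' - c) = 0$ and $\sigma h(c') + \abs{c' - c}^2 \leq \sigma h(c)$.
The first relation gives $c' \in [a, b]$, and the second then gives $c' = c$.
Thus $c_k \to c$, and for large $k$, Lemma~\ref{lem:fermat} yields
\[
\nu_k \coloneqq \big( \alpha + 2\sigma (c_k - c) + 2 \sigma k P(c_k - c), \, \eta \big) \in \Lambda_{c_k}(f).
\]
One has $\abs{\nu_k} \geq \abs{\eta}$ and $\innerp{\nu_k}{w} = 2\sigma \innerp{c_k - c}{b - a} \to 0$.
Any accumulation point of $(\nu_k / \abs{\nu_k})$ is as required.
\end{proof}

\subsection{Lower and upper bounds on the conormal}

Here, and only here, we use Brouwer's invariance of domain~\cite[Thm.~2B.3]{Hat}: a continuous injection of an open subset of $\R^m$ into $\R^m$ is a homeomorphism onto an open set.
It plays a related role in~\cite[Prop.~3.4]{Jub}.

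\begin{lemma}\label{lem:chord}
Let $\nu \in \Lambda_x(f)$ and let $E \subseteq \R^{m+n}$ be a vector subspace of dimension $n + 1$.
Then $C_x(f) \cap E \cap \nu^\perp \neq \{0\}$.
\end{lemma}

\begin{proof}
Let $\pi \colon \R^{m+n} \to \R^{m-1}$ be linear with kernel~$E$.
By~\eqref{eq:conormal}, $\nu$ is a limit of covectors $\nu_k = d\phi_k(a_k, f(a_k))$, where $a_k \to x$ and $a_k$ is singular for $(\phi_k)_f$.
By invariance of domain and Lemma~\ref{lem:singular}(2), the map $p \mapsto (\phi_k, \pi)(p, f(p)) \in \R^m$ is not injective on any neighborhood of~$a_k$.
So there are chords parallel to~$E$, arbitrarily close to $(a_k, f(a_k))$, at whose two ends $\phi_k$ takes the same value.
Choose one within distance $1/k$ of that point and along which $\abs{d\phi_k - \nu_k} \leq 1/k$.
By Rolle's theorem, its direction $w_k \in E$ satisfies $\abs{\innerp{\nu_k}{w_k}} \leq 1/k$.
Any accumulation point of $(w_k)$ is a unit vector of $C_x(f) \cap E \cap \nu^\perp$.
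\end{proof}

\begin{theorem}[Jubin]\label{thm:bounds}
For a continuous map $f \colon M \to N$ between manifolds and a point $x \in M$, one has
\begin{equation}\label{eq:bounds}
C_x(f) \subseteq \bigcap_{\eta \neq 0} \Lambda^\eta_x(f)^\top
\qquad\text{and}\qquad
\Lambda_x(f) \subseteq \bigcap_{u \neq 0} C^u_x(f)^\top.
\end{equation}
If $\dim N = 1$, both sides of the first inclusion equal $\Lambda_x(f)^\top$.
If $\dim M = 1$, both sides of the second equal $C_x(f)^\top$.
\end{theorem}

\begin{proof}
(i)
First inclusion.
Since $m \geq 1$, the cone $C_x(f)$ is nonzero, and it is enough to treat a unit vector $w \in C_x(f)$.
Write $w$ as a limit of directions of chords with $p_k, q_k \to x$, and apply Lemma~\ref{lem:mean} to each $[p_k, q_k]$.
The resulting covectors accumulate at a unit covector of $\Lambda^\eta_x(f)$ orthogonal to~$w$.

\spa
(ii)
Second inclusion.
Apply Lemma~\ref{lem:chord} with $E = \R u \times \R^n$, and use the symmetry of $C_x(f)$.

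\spa
(iii)
Let $n = 1$.
By~(i), it suffices to show that $\Lambda_x(f)^\top \subseteq C_x(f)$.
Let $\nu \in \Lambda_x(f)$ and $w \in \nu^\perp$ be nonzero, and let $E$ be a plane containing $w$ and not contained in $\nu^\perp$.
Then $E \cap \nu^\perp = \R w$, so $w \in C_x(f)$ by Lemma~\ref{lem:chord}.

\spa
(iv)
Let $m = 1$.
By~(ii), it suffices to show that $C_x(f)^\top \subseteq \Lambda_x(f)$, and we argue as in~\cite[Prop.~7.4]{Jub}.
Let $\nu \perp w$, where $w$ is the limit of the directions $w_k$ of chords with $p_k, q_k \to x$.
The linear form $\nu_k \coloneqq \nu - \innerp{\nu}{w_k} w_k$ takes the same value at both ends of the $k$-th chord.
Hence $(\nu_k)_f$ has a local extremum at a point $c_k$ between $p_k$ and $q_k$, and $\nu_k \in \Lambda_{c_k}(f)$ by Lemma~\ref{lem:fermat}.
Since $c_k \to x$ and $\nu_k \to \nu$, we get $\nu \in \Lambda_x(f)$.
\end{proof}

\subsection{Characterization of strict differentiability}

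\begin{proposition}[Jubin]\label{prop:strict}
For a continuous map $f \colon M \to N$ between manifolds of dimensions $m$ and $n$ and a point $x \in M$, the following conditions are equivalent:
\begin{enumerate}
\item
$f$ is strictly differentiable at~$x$,
\item
$C_x(f)$ has no nonzero vector $(0, v)$ and lies in a vector subspace of dimension~$m$,
\item
$\Lambda_x(f)$ has no nonzero covector $(\xi, 0)$ and lies in a vector subspace of dimension~$n$.
\end{enumerate}
When they hold, $C_x(f) = \Gamma_{T_x f}$ and $\Lambda_x(f) = (\Gamma_{T_x f})^\perp$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Lip}, each condition implies that $f$ is Lipschitz near~$x$, so we may assume that it is, and then neither cone contains the excluded elements.
The cone $C_x(f)$ projects onto $\R^m$, because difference quotients are bounded.
The cone $\Lambda_x(f)$ projects onto $\R^n$: for $\eta \neq 0$, the first inclusion in~\eqref{eq:bounds} provides a nonzero $(\xi, t\eta) \in \Lambda_x(f)$ with $t \geq 0$, and $t = 0$ is excluded.
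A subspace as in~(2) is therefore the graph $\Gamma_A$ of a linear map~$A$, and coincides with $C_x(f)$.
Likewise, a subspace as in~(3) has the form $\Gamma_A^\perp$ and coincides with $\Lambda_x(f)$.

For any linear map $A$, the automorphism $(p, y) \mapsto (p, y - Ap)$ sends $\Gamma_f$ to $\Gamma_{f - A}$ and $\Gamma_A$ to $\R^m \times \{0\}$.
Formula~\eqref{eq:Lip} for $f - A$ thus gives
\[
\Lip_x(f - A) = 0
\quad\Longleftrightarrow\quad
C_x(f) \subseteq \Gamma_A
\quad\Longleftrightarrow\quad
\Lambda_x(f) \subseteq \Gamma_A^\perp,
\]
and the proposition follows.
\end{proof}

\begin{thebibliography}{KMS03}

\bibitem[CIL92]{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential equations},
Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem[Gui19]{Gui}
S.~Guillermou,
\emph{Sheaves and symplectic geometry of cotangent bundles},
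arXiv:1905.07341.

\bibitem[Hat02]{Hat}
A.~Hatcher,
\emph{Algebraic topology},
Cambridge University Press, 2002.

\bibitem[IL90]{IL}
H.~Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem[Jub18]{Jub}
B.~Jubin,
\emph{A microlocal characterization of Lipschitz continuity},
Publ. Res. Inst. Math. Sci. \textbf{54} (2018), 729--780; arXiv:1611.04644.

\bibitem[KMS03]{KMS}
M.~Kashiwara, T.~Monteiro Fernandes, and P.~Schapira,
\emph{Involutivity of truncated microsupports},
Bull. Soc. Math. France \textbf{131} (2003), 259--266; arXiv:math/0205200.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira,
\emph{Sheaves on manifolds},
Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem[Mor93]{Mor}
B.~Mordukhovich,
\emph{Complete characterization of openness, metric regularity, and Lipschitzian properties of multifunctions},
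Trans. Amer. Math. Soc. \textbf{340} (1993), 1--35.

\bibitem[NL13]{NL}
N.~M. Nam and G.~Lafferriere,
\emph{Lipschitz properties of nonsmooth functions and set-valued mappings via generalized differentiation and applications},
arXiv:1302.1794.

\bibitem[RW98]{RW}
R.~T. Rockafellar and R.~J-B Wets,
\emph{Variational analysis},
Grundlehren Math. Wiss., vol.~317, Springer, 1998.

\bibitem[Vic13]{Vic}
N.~Vichery,
\emph{Homological differential calculus},
arXiv:1310.4845.

\end{thebibliography}

\end{document}
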